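\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defnc}[teo]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\fol}{{\mathcal F}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\supT}{{\rm supp}\,(T)}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Diffuse invariant currents and the transverse geometry of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Few holomorphic foliations on projective surfaces possess an invariant closed positive current. In the familiar examples the current has a visible cause: either an algebraic curve is invariant, or the holonomy preserves a metric. Call a non-zero invariant closed positive current {\it diffuse}\, if it gives no mass to algebraic curves. One would like to know whether the following is always true.
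\begin{itemize}
\item[$(\ast)$] A foliation carrying a diffuse current has an invariant transverse metric of constant curvature in the complement of an algebraic curve.
\end{itemize}
It would follow that every foliation of $\C P(2)$ with an invariant closed positive current has an invariant algebraic curve.

We prove $(\ast)$, together with a classification, for all diffuse currents of positive self-intersection whose support avoids the dicritical singularities. This includes every diffuse current of a non-dicritical foliation of $\C P(2)$. We also prove it for two classes of currents of self-intersection zero. The statement $(\ast)$ is not proved in general; what remains is described at the end of the paper.

Our starting point is the work of Rebelo \cite{R}. He follows real trajectories in the leaves along which the holonomy contracts. His main theorem says that a minimal set in the support of the current is an algebraic curve as soon as it contains such a trajectory of infinite length. Unless the current is locally an integration current, he also finds a Liouvillean first integral near this curve. For a diffuse current, the infinite trajectory serves to produce a cycle of saddle connections, or {\it polycycle}, whose return map behaves like $z\mapsto z^{\Lambda}$ with {\it exponent}\, $\Lambda>1$; see \cite[Proposition~6.4 and Section~7]{R}. We shall see that such a polycycle determines the nature of the foliation on the whole surface, with no minimality assumption. We shall also reach currents for which no infinite trajectory is available, a case that \cite{R} leaves aside.

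The method is as follows. Near certain singular points, and near a polycycle as above, the closure of the holonomy contains a flow. The invariance of the current then singles out a local transverse projective structure which is preserved by the holonomy along the support. This structure is a germ of surface in a projective threefold, and the current lifts to this threefold as a closed current of finite mass. Harnack's inequality along the lifted leaves bounds the growth of polynomials on the germ, and a count of dimensions shows that the germ is algebraic. No control on the domains of long holonomy maps is needed. The counting argument goes back to Siegel and Andreotti \cite{An} and was brought to foliations by Bost \cite{Bo} and by Bogomolov and McQuillan \cite{BM}. Here the lifted current takes the place of their pseudoconcavity or ampleness assumptions. Flows in the closure of a pseudogroup are a classical tool \cite{Na}, and the one attached to a polycycle comes from \cite{R}.

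Among earlier results, the closest in spirit is due to Touzet \cite{To}. He proves that a {\it regular}\, codimension one foliation on a compact K\"ahler manifold with an invariant current has an invariant hypersurface or a transverse metric of constant curvature. On $\C P(2)$, an invariant current forces an invariant curve when all singularities are hyperbolic (Brunella \cite{Br2}). The examples in \cite{R} allow, besides saddles and saddle-nodes, one singularity with positive eigenvalue ratio in degree at least~$3$ and two in degree at least~$4$. The vanishing of the self-intersection is proved in various settings in \cite{Br1}, \cite{Ka}, \cite{DNS}. Currents coming from entire curves are the subject of \cite{Mc} and \cite{Br1}, but a diffuse current need not be of this kind \cite{AR}. Sc\'ardua \cite{Sc} studies integrability in the presence of real-analytic invariant Levi-flats; no regularity of the support is assumed here.

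A foliation $\fol$ on a smooth projective surface $M$ will be said to be
\begin{itemize}
\item of {\it Euclidean type}\, if its pull-back by a generically finite Galois morphism is defined by a closed rational $1$-form;
\item of {\it spherical type}\, if it is the pull-back, by a dominant rational map, of a Riccati foliation on a ruled surface with monodromy in ${\rm PSU}(2)$;
\item of {\it modular type}\, if it is the pull-back, by a rational map to a polydisc Shimura modular orbifold $\Hh^n/\Gamma$, of one of the foliations $d\tau_j=0$, where $\tau_1,\ldots,\tau_n$ are the coordinates of $\Hh^n$.
\end{itemize}
Hilbert modular foliations are the prototype of the third class. In the three cases $\fol$ has, off an algebraic curve, an invariant transverse metric of curvature $0$, $1$ and $-1$ respectively.

\vspace{0.2cm}

\noindent {\bf Theorem A} (Main Theorem): {\sl Let $\fol$ be a foliation with reduced singularities on a smooth projective surface and let $T$ be a diffuse current for $\fol$. Assume that $\supT$ contains
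\begin{itemize}
\item[(a)] a linearizable singular point $p$ with eigenvalue ratio $\lambda\in\R\setminus\Q$, or
\item[(b)] a polycycle of exponent different from $1$.
\end{itemize}
Then $\fol$ is transversely projective, and it is of Euclidean, spherical or modular type.

In case (a), at least one separatrix of $p$ lies in an algebraic curve, and if $\lambda>0$ the type is Euclidean or spherical. In case (b), the polycycle lies in an algebraic curve and the type is modular.}

\vspace{0.2cm}

Linearizability is automatic when $\lambda>0$, and also when $\lambda<0$ is a Brjuno number, for instance an algebraic one. Case (b) is the configuration to which \cite{R} reduces its main theorem for diffuse currents; our proofs do not depend on that reduction. The next statement has no dynamical hypothesis, and the singularities need not be reduced. The normal bundle of $\fol$ is denoted by $N_\fol$.

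\vspace{0.2cm}

\noindent {\bf Theorem B} (Numerical form): {\sl Let $\fol$ be a foliation on a smooth projective surface and let $T$ be a diffuse current whose support contains no dicritical singularity. If $[T]^2>0$ or $c_1(N_\fol)^2>0$, then $\fol$ is transversely projective, of Euclidean or spherical type.}

\vspace{0.2cm}

\noindent {\bf Corollary C}: {\sl Let $\fol$ be a foliation of degree $d$ on $\C P(2)$ with an invariant closed positive current $T\neq0$. Then $\fol$ has an invariant algebraic curve in each of the following cases:
\begin{enumerate}
\item $\supT$ contains no dicritical singularity;
\item the dicritical singularities of $\fol$ are radial and there are fewer than $(d+2)^2/4$ of them.
\end{enumerate}
If $\fol$ has no dicritical singularity and $T$ is diffuse, then $\fol$ has a global Liouvillean first integral.}

\vspace{0.2cm}

Section~2 fixes the terminology and constructs the threefold mentioned above. Section~3 contains the local estimates at singular points. The algebraicity criterion is proved in Section~4. Section~5 explains how flows in the closure of the holonomy allow us to apply it, and Section~6 does so in the situations of Theorem~A. The proofs are completed in Section~7, with the help of the structure theorem of Loray, Pereira and Touzet \cite{LPT}.

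\section{Preliminaries}

\subsection{Foliations, singular points and polycycles}

Throughout, $M$ is a smooth connected projective surface with a K\"ahler form $\omega$, and $\fol$ is a holomorphic foliation on $M$. The complement of its finite singular set is $M^\circ$. The letter $v$ stands for a local generator of $\fol$, that is, a tangent holomorphic vector field with isolated zeros. We write $\D_r$ for the disc of radius $r$, $\D=\D_1$, and $dd^c=\frac{i}{2\pi}\partial\overline\partial$. The local facts used below can be found in \cite{Br3} and \cite{IY}.

A singular point is {\it reduced}\, if it is a saddle-node (exactly one non-zero eigenvalue), or if it has two non-zero eigenvalues with ratio $\lambda\notin\Q_+$. In the second case it is {\it non-degenerate}, and in suitable coordinates
\begin{equation}
v=x\,\partial_x+\lambda y\,(1+b(x,y))\,\partial_y,\qquad b(0,0)=0. \label{normal}
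\end{equation}
It is a {\it saddle}\, if $\lambda<0$ and a {\it focus}\, if $\lambda>0$. A focus is linearizable by Poincar\'e's theorem. By Seidenberg's theorem, finitely many blow-ups make all singularities reduced. A singular point is {\it dicritical}\, if some exceptional curve of its reduction is not invariant. Blowing up a regular point or a reduced singularity creates an invariant curve and only reduced singularities. A singular point is {\it radial}\, if $v=x\partial_x+y\partial_y$ in suitable coordinates.

A {\it transversal}\, is a Riemann surface immersed in $M^\circ$, not necessarily injectively, and transverse to $\fol$. A {\it holonomy map}\, is a biholomorphism between open subsets of transversals whose germs are all obtained by sliding along paths in leaves.

\begin{defnc}
A polycycle is a cyclic sequence of saddles $p_1,\ldots,p_l$, each with one separatrix labelled incoming and the other outgoing, such that the outgoing separatrix of $p_j$ and the incoming separatrix of $p_{j+1}$, deprived of the singular points, lie in one leaf $L_j$. If $-\lambda_j$ is the outgoing eigenvalue at $p_j$ divided by the incoming one, the exponent of the polycycle is $\Lambda=(\lambda_1\cdots\lambda_l)^{-1}$.
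\end{defnc}

A polycycle lies in a closed set if the leaves $L_j$ do. Reversing its orientation changes $\Lambda$ into $1/\Lambda$.

\subsection{Invariant currents}

A closed positive $(1,1)$-current $T$ is {\it invariant}\, if $T\wedge\eta=0$ for every local holomorphic $1$-form $\eta$ defining $\fol$. In a flow box $\D\times\Sigma$ one then has $T=\int_\Sigma[\D\times\{z\}]\,d\mu(z)$. This defines a Radon measure $\mu$ on every transversal, preserved by holonomy maps. The trace measure is $\Vert T\Vert=T\wedge\omega$.

We use \cite{De} as a reference for currents. By Siu's theorem, $T\neq 0$ is diffuse exactly when $\mu$ has no atoms. In that case ${\rm supp}\,\mu$ has no isolated points, and $T$ gives no mass to local analytic curves. The strict transform of a diffuse current under blow-ups is diffuse. By the Skoda--El Mir theorem, a closed positive current of finite mass on the complement of an analytic set extends by zero to a closed current. In particular the restriction of $T$ to a saturated Borel subset of $M^\circ$ is again an invariant closed positive current on $M$.

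Let $\calu\subset M^\circ$ be a saturated Borel set. A {\it foliated $1$-form}\, on $\calu$ is a Borel family $\beta$ of smooth real $1$-forms on the leaves of $\calu$ such that $\beta$ and its leafwise differential $d\beta$ are bounded on compact subsets of $M^\circ$. A partition of unity and Stokes' formula on the plaques give
\begin{equation}
\int_\calu\chi\,d\beta\wedge T=-\int_\calu d\chi\wedge\beta\wedge T\qquad\mbox{for }\chi\in C_c^\infty(M^\circ). \label{stokes}
\end{equation}

\subsection{Review of transversely projective foliations}

A {\it projective structure}\, on an open subset of $M^\circ$ is an atlas of local submersive first integrals $\zeta$, called {\it charts}, which differ by M\"obius transformations. In a flow box with transverse coordinate $z$ it is determined by the Schwarzian derivative $Q(z)=\{\zeta,z\}$, an arbitrary holomorphic function of $z$. In another transverse coordinate $z'$ one has
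$$
Q'=(dz/dz')^2\,Q+\{z,z'\}.
$$
Written as linear maps of the pair $(Q,1)$, these affine maps are the transition matrices of a rank two vector bundle $E$ on $M^\circ$. They are constant along the plaques, so $E$ has a flat connection $\nabla$ along the leaves. Projective structures are the flat holomorphic sections of the bundle of lines ${\mathbb P}(E)$ which avoid the section $Q=\infty$.

The bundle $E$ is algebraic. Indeed, $M^\circ$ is covered by Zariski open sets with \'etale coordinates $(x,y)$ in which $v=\partial_x+P\partial_y$ with $P$ regular. At a point $m$ of such a set, take as $z$ the local first integral equal to $y$ on $\{x=x(m)\}$. This trivializes $E$. The Taylor coefficients of $z$ at $m$ are polynomials in the derivatives of $P$ at $m$, apart from the constant term $y(m)$. Hence the transition matrices between these trivializations are regular.

Since reflexive sheaves on a smooth surface are locally free, $E$ extends to an algebraic vector bundle on $M$. Thus
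$$
\pi:Z={\mathbb P}(E)\longrightarrow M
$$
is a smooth projective threefold. In a frame of $E$ near a singular point, Hartogs' theorem shows that
\begin{equation}
\nabla_v=v+A,\qquad\mbox{with $A$ a holomorphic matrix.} \label{conn}
\end{equation}
The connection lifts $\fol$ to a foliation by curves $\widehat\fol$ on $Z$.

We say that $\fol$ is {\it transversely projective}\, if $Z$ has a flat rational section other than $Q=\infty$. In a flow box such a section is a meromorphic function of $z$. It is therefore a projective structure away from an {\it invariant}\, algebraic curve, its polar curve. In the \'etale coordinates above, it is a rational solution of
$$
vQ+2P_yQ+P_{yyy}=0
$$
(compare \cite{Ca}), so the notion is birationally invariant. For such a solution, the forms $\eta_0=dy-Pdx$, $\eta_1=-P_ydx$, $\eta_2=Q\eta_0-P_{yy}dx$ satisfy $d\eta_0=\eta_0\wedge\eta_1$, $d\eta_1=\eta_0\wedge\eta_2$, $d\eta_2=\eta_1\wedge\eta_2$. They define a flat meromorphic $\mathfrak{sl}_2$-connection, as required in \cite{LPT}. Applied to this connection, Theorems~D and~E of that paper, which build on \cite{CS}, give the following.

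\begin{teo}
\label{lpt}
{\rm (Loray--Pereira--Touzet)} If $\fol$ is transversely projective, one of the following holds.
\begin{enumerate}
\item $\fol$ is of Euclidean type.
\item $\fol$ is the pull-back of a Riccati foliation on a ruled surface by a dominant rational map.
\item There are a curve $D$ and a morphism $f$ from $M\setminus D$ to a polydisc Shimura modular orbifold $\Hh^n/\Gamma$ such that the monodromy of the structure is the pull-back by $f$ of a tautological representation of $\Gamma$. This monodromy is Zariski dense and quasi-unipotent at infinity.
\end{enumerate}
\end{teo}

All we need about tautological representations is part of their definition: each preserves a non-degenerate Hermitian form on $\C^2$, and when the form is indefinite the representation is the action of $\Gamma$ on one factor of $\Hh^n$.

\section{Singular points in the support of a diffuse current}

In Sections~3 to~6 the singularities of $\fol$ are reduced and $T$ is a diffuse current. The results of the present section are essentially known, see \cite{Br1} and \cite[Section~4]{R}. We prove them in the form needed later.

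\begin{lema}
\label{saddlenode}
The support of $T$ contains no saddle-node.
\end{lema}

\noindent {\it Proof}. In Dulac's coordinates, $v=x^{k+1}\partial_x+F(x,y)\partial_y$ with $k\geq1$, $F(0,0)=0$ and $F_y(0,0)=1$. Fix $\epsilon$ such that $|F_y-1|<1/2$ on $\overline\D_\epsilon^{\,2}$. The holonomy of the circle $\{x=0,\,|y|=\epsilon\}$ is $x\mapsto x+2\pi i x^{k+1}+\cdots$. By the Leau--Fatou flower theorem, each small $x\neq0$ has a neighborhood with infinitely many disjoint forward or backward iterates in a fixed disc. Such a neighborhood has measure zero. Since $\mu$ has no atoms, $\supT$ misses the circle. Hence it misses $\{|x|\leq\delta,\,|y|=\epsilon\}$ for some $\delta\in(0,\epsilon)$.

Let $K=\supT\cap\{0<|x|<\delta,\,|y|<\epsilon\}$. Paths in the punctured $x$-disc lift to the leaves in $K$, since these cannot reach $|y|=\epsilon$. If $K\neq\emptyset$, it therefore meets a fiber $\{x=x_0\}$ with $x_0^k<0$, and it does so in at least two points. Follow two such points by the real flow of $v$. Their common coordinate $x(t)$ tends to $0$ along a ray, so they stay in $K$ for all $t>0$. But $\frac{d}{dt}\log|y_1-y_2|\geq1/2$, a contradiction. So $K$ is empty, and $T$ vanishes on $\D_\delta\times\D_\epsilon$.\qed

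\begin{lema}
\label{lelong}
At a non-degenerate singular point which is not a focus, the Lelong number of $T$ is zero.
\end{lema}

\noindent {\it Proof}. In (\ref{normal}) we have $\lambda\notin\R_+$, so there is $\theta\in\C$ with $\re\theta>0>\re\lambda\theta$. After rescaling, $\re(\lambda\theta(1+b))<0$ near $\overline\D^{\,2}$. For $0<|x_0|<1$, the real flow of $\theta v$ gives a holonomy map from $\{x_0\}\times\D_r$ into $\{x_1\}\times\D_r$ for some $x_1$ with $|x_1|=1$. For small $r$, the holonomy along an arc of the unit circle sends the latter disc into $\{1\}\times\D_{Cr}$. Thus
$$
\int_{\D_r^2}T\wedge\tfrac i2\,dx\wedge d\overline x=\int_{\D_r}\mu(\{x_0\}\times\D_r)\,d{\rm Area}(x_0)\leq\pi r^2\mu(\{1\}\times\D_{Cr})=o(r^2),
$$
because $\mu$ has no atoms. The same argument applies with $x$ and $y$ exchanged.\qed

Call a foliated $1$-form $\beta$ {\it moderate}\, if $\beta(v)$ is bounded near each singular point. Let $\chi_r:M\to[0,1]$ be smooth, equal to $0$ within distance $r$ of the singular set and to $1$ beyond distance $2r$, with $|d\chi_r|\leq C/r$.

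\begin{lema}
\label{moderate}
If $\beta$ is moderate, then $\int_\calu\chi_r\,d\beta\wedge T$ is bounded as $r\to0$. It tends to zero if $\supT$ contains no focus.
\end{lema}

\noindent {\it Proof}. The singular points $p\in\supT$ are non-degenerate by Lemma~\ref{saddlenode}, so $|\beta|\leq C/{\rm dist}(\cdot,p)$ near them. By (\ref{stokes}) the integral is at most $C\sum_p r^{-2}\Vert T\Vert(\{{\rm dist}(\cdot,p)\leq2r\})$ in absolute value. This tends to a multiple of the sum of the Lelong numbers, and Lemma~\ref{lelong} applies.\qed

\begin{lema}
\label{potential}
If $u$ is a local potential of an invariant closed positive current, then $vu$ agrees on $M^\circ$ with a function which is holomorphic, also at the singular points.
\end{lema}

\noindent {\it Proof}. In a flow box, $u$ is the sum of a function of the transverse coordinate and a pluriharmonic function. Hence $vu$ is holomorphic on $M^\circ$, and it extends by Hartogs' theorem.\qed

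\begin{prop}
\label{zero}
Suppose that $\supT$ contains no focus. Then $[T]\cdot c_1(N_\fol)=0$, and $[T]\cdot[R]=0$ for every invariant closed positive current $R$.
\end{prop}

\noindent {\it Proof}. Write $R=\alpha+dd^c\varphi$ with $\alpha$ smooth. By Lemma~\ref{potential}, the restriction $\beta$ of $d^c\varphi$ to the leaves is smooth on $M^\circ$ and moderate, and $d\beta=-\alpha$ on the leaves. Lemma~\ref{moderate} gives $\int\alpha\wedge T=0$.

Next fix a smooth metric on $N_\fol^*$. On the leaves, $\beta=d^c\log\Vert dz\Vert^2$ does not depend on the transverse coordinate $z$, and $d\beta$ is the restriction of the Chern form of $N_\fol$. Near a singular point write $dz=g\,i_v(dx\wedge dy)$. Since $dz$ is closed, $vg=-g\,{\rm div}\,v$. Hence $\beta$ is moderate and Lemma~\ref{moderate} applies again.\qed

\section{An algebraicity criterion}

Let $B$ be a coordinate bidisc in $M$, centered at the origin of the coordinates $(x,y)$, such that $B^*=B\setminus\{xy=0\}$ is contained in $M^\circ$.

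\begin{teo}
\label{criterion}
Let $\sigma$ be a meromorphic section of $Z$ over $B$ which is a projective structure on $B^*$. Assume the following.
\begin{itemize}
\item[{\rm (C1)}] The holonomy of every path in a leaf with both ends in $B^*\cap\supT$ preserves $\sigma$. The path may leave $B$.
\item[{\rm (C2)}] There is a torus $\Theta=\{|x|=r_1,\,|y|=r_2\}\subset B^*\cap\supT$ near which $\Vert T\Vert$ is comparable to a measure invariant under the rotations of $x$ and of $y$.
\item[{\rm (C3)}] There is $\kappa<1$ such that every leaf meeting $\Theta$ meets $B'\cap B^*$, where $B'=\D_{\kappa r_1}\times\D_{\kappa r_2}$.
\end{itemize}
Then $\fol$ is transversely projective.
\end{teo}

Let $\calu$ be the union of the leaves meeting $B^*\cap\supT$. It is relatively open in $\supT$. By (C1), parallel transport extends $\sigma$ to a continuous section of $Z$ over $\calu$ which is flat along the leaves. We still call it $\sigma$. For a smooth $2$-form $\phi$ on $Z$, set
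$$
\widehat T(\phi)=\int_\calu\sigma^*\phi\wedge T,
$$
where the pull-back is taken leaf by leaf.

\begin{lema}
\label{lift}
$\widehat T$ is a closed positive current on $Z$.
\end{lema}

\noindent {\it Proof}. Over a compact subset of $M^\circ$ the leafwise derivative of $\sigma$ is bounded, because $\widehat\fol$ is nowhere tangent to the compact fibers of $\pi$ there. So $\widehat T$ is a positive current on $\pi^{-1}(M^\circ)$, and it is closed there by (\ref{stokes}). By the Skoda--El Mir theorem it suffices to show that its mass is finite over a neighborhood of each singular point $p\in\supT$.

Trivialize $E$ near $p$. On a plaque of $\calu$, let $Y$ be a flat section of $E$ spanning $\sigma$. It is unique up to a constant factor, so $\beta=d^c\log|Y|^2$ is well defined. The form $d\beta\geq0$ is the pull-back by $\sigma$ of the Fubini--Study form of the fiber. By (\ref{conn}) we have $vY=-AY$, so $\beta(v)$ is bounded. Let $\chi\geq 0$ be a cut-off function equal to $1$ near $p$. Then $\chi\beta$ is moderate and $d\chi\wedge\beta$ is bounded. Lemma~\ref{moderate} and Fatou's lemma give $\int_\calu\chi\,d\beta\wedge T<\infty$. Together with the finiteness of $\Vert T\Vert$, this is the required bound.\qed

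Choose an ample line bundle ${\mathcal A}$ on $M$ so positive that the dual $H$ of the tautological subbundle of $\pi^*(E\otimes{\mathcal A}^{-1})$ is ample on $Z$. Give $H$ a metric whose Chern form $\Omega$ is K\"ahler.

\begin{lema}
\label{harnack}
Let $\psi_n\geq0$ be smooth functions on $Z$ with $\Omega+dd^c\psi_n\geq0$. Let $G$ be the set of points of $M^\circ$ having a neighborhood $W$ such that
$$
\sup_n\int_{W\cap\calu}\psi_n\circ\sigma\;d\Vert T\Vert<\infty .
$$
Then $G$ is saturated.
\end{lema}

\noindent {\it Proof}. On each leaf, $|dd^c(\psi_n\circ\sigma)|\leq\sigma^*(2\Omega+dd^c\psi_n)$. Since $\widehat T$ is closed,
\begin{equation}
\int_\calu|dd^c(\psi_n\circ\sigma)|\wedge T\leq2\,\widehat T(\Omega). \label{total}
\end{equation}
For discs $D_1,D_2\Subset\D$ there is a constant $C$ such that every smooth $\psi\geq0$ on $\D$ satisfies
\begin{equation}
\int_{D_2}\psi\leq C\Big(\int_{D_1}\psi+\int_\D|dd^c\psi|\Big). \label{plaque}
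\end{equation}
Indeed, on a disc $\D_r$ with $r<1$ containing $\overline D_1\cup\overline D_2$, write $\psi=h+g$ with $h$ harmonic and $g=0$ on the boundary. Then $h\geq0$, and the Green potential $g$ has $L^1$-norm at most $C\int|dd^c\psi|$. Harnack's inequality for $h$ gives (\ref{plaque}).

Now take a flow box $\D\times\Sigma$ and a point $(x_0,z_0)\in G$, with a neighborhood $W=D_1\times\Sigma'$ as in the statement. Integrate (\ref{plaque}) against $\mu$ over the plaques of $\calu$ passing through $\Sigma'$, and use (\ref{total}). It follows that $D_2\times\Sigma'\subset G$ for every $D_2$.\qed

\noindent {\it Proof of Theorem~\ref{criterion}}. We first show that the graph of $\sigma$ over $B^*$ is not Zariski dense in $Z$. Suppose that it is.

As $B$ is a bidisc, $\sigma$ is spanned by a holomorphic section $e$ of $E\otimes{\mathcal A}^{-1}$ over $B$ with no zero in $B^*$. A section $s$ of $H^n$ is a homogeneous polynomial of degree $n$ on the fibers of $E\otimes{\mathcal A}^{-1}$. So $f=s(e)$ is a holomorphic function on $B$, and $f\not\equiv0$ if $s\neq0$. On $B^*$ we have
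\begin{equation}
\Vert s\circ\sigma\Vert=|f|\cdot\Vert e\Vert^{-n}, \label{norms}
\end{equation}
where $\Vert e\Vert$, computed in $H^{-1}$, is continuous and positive.

The dimension of $H^0(Z,H^n)$ grows like $n^3$. Vanishing to order $k$ at the origin imposes $k(k+1)/2$ linear conditions on $f$. Hence for large $n$ there is $s_n\neq0$ such that $f_n=s_n(e)$ vanishes at the origin to order $k_n\geq c\,n^{3/2}$, with $c>0$ fixed. Normalize $s_n$ so that $\sup_{B'}|f_n|=1$, and set
$$
\psi_n=\frac1n\log(1+\Vert s_n\Vert^2).
$$
If $\phi$ is a local weight of the metric of $H$, then $\psi_n+\phi=\frac1n\log(e^{n\phi}+|s_n|^2)$ is plurisubharmonic. So Lemma~\ref{harnack} applies. By (\ref{norms}), the functions $\psi_n\circ\sigma$ are uniformly bounded on compact subsets of $B'\cap B^*$. Thus $G$ contains $B'\cap B^*$, and by (C3) it contains $\Theta$.

Fix $\kappa<\kappa_1<\kappa_2<1$. Since $\Theta$ is compact, (\ref{norms}) provides a rotation-invariant neighborhood $W\Subset B^*$ of $\Theta$, on which $|x|>\kappa_2r_1$ and $|y|>\kappa_2r_2$, such that
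$$
\int_W\log^+|f_n|\;d\Vert T\Vert\leq Cn .
$$
By (C2) we may replace $\Vert T\Vert$ here by a non-zero rotation-invariant measure, which is an average of Haar measures of tori. So for each $n$ there is a torus $\{|x|=r_1',\,|y|=r_2'\}\subset W$ on which the mean of $\log^+|f_n|$ is at most $C'n$. Poisson's inequality in each variable gives $\log|f_n|\leq C''n$ on $\D_{\kappa_1r_1}\times\D_{\kappa_1r_2}$. By the Schwarz lemma,
$$
1=\sup_{B'}|f_n|\leq(\kappa/\kappa_1)^{k_n}\,e^{C''n}.
$$
This is impossible for large $n$.

Therefore the graph of $\sigma$ lies in an irreducible algebraic surface $Y\subset Z$. This surface dominates $M$ and is not the section at infinity. It is invariant by $\widehat\fol$, being so along an open subset. Over a Zariski open subset of $M$, its local branches are thus finitely many projective structures $Q_1,\ldots,Q_m$. Since the changes of trivialization are affine, the mean $(Q_1+\cdots+Q_m)/m$ is well defined. It is a flat rational section of $Z$ different from $\infty$.\qed

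\section{Flows in the closure of the holonomy}

A holomorphic vector field $X$ on a transversal $\Sigma$ is {\it adherent}\, at $q$ if $q$ has a neighborhood $W$ such that, for every small real $t$, the time-$t$ map of $X$ is a uniform limit on $W$ of holonomy maps $W\to\Sigma$. This is an open condition on $q$, and it is preserved under conjugation by holonomy maps. By passing to the limit, the local real flow of an adherent field preserves $\mu$. It also preserves the trace on $\Sigma$ of every closed saturated subset of $M^\circ$.

\begin{prop}
\label{twoflows}
Let $X$ and $Y$ be adherent at $q\in{\rm supp}\,\mu$, with $X(q)\neq0$. If the germ of $Y$ is not a constant real multiple of that of $X$, then $\fol$ is transversely projective.
\end{prop}

\noindent {\it Proof}. Write $Y=gX$, and let $X_\R=X+\overline X$ be the real field associated with $X$. Suppose first that $g$ is real on ${\rm supp}\,\mu$ near $q$. For every test function $\phi$ supported near $q$, the invariance of $\mu$ under the two flows gives
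$$
\int X_\R(g\phi)\,d\mu=0,\qquad\int g\,X_\R\phi\;d\mu=0 .
$$
So the holomorphic function $Xg$ vanishes on ${\rm supp}\,\mu$, which has no isolated points. Then $g$ is a real constant, contrary to the assumption.

Hence there is a small disc $\Delta$, centered at a point of ${\rm supp}\,\mu$, on which $X$ and $Y$ are adherent and linearly independent over $\R$. The closure of a leaf meeting $\Delta$ has an open trace on $\Delta$, so the leaf is dense in $\Delta$. Write $\mu=\rho\,d{\rm Area}$ with $\rho$ a distribution. The invariance under the two flows amounts to an equation $d\rho=\rho\,\theta$ with $\theta$ a smooth $1$-form. Thus $\rho$ is smooth. It is not identically zero, so by uniqueness for linear differential equations it is positive.

Holonomy maps between open subsets of $\Delta$ are conformal and preserve $\mu$. They are therefore isometries of $\rho\,|dz|^2$. As leaves are dense, this metric has constant curvature. Its local orientation-preserving isometries to the model sphere, plane or disc form a projective structure preserved by all these holonomy maps. Shrink $\Delta$ and apply Theorem~\ref{criterion} to a flow box $B=\D\times\Delta$. Condition (C1) has just been checked. Conditions (C2) and (C3) hold for any torus and any $\kappa$, because $\rho$ is smooth and positive and the leaves are dense.\qed

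\begin{prop}
\label{rotation}
Let $\D\times\D$ be a flow box with transverse coordinate $y$, such that $X=iy\,\partial_y$ is adherent at every $y\neq0$. Suppose that a leaf in $\supT$ meets the transversal at points $y_1,y_2$ with $0<|y_1|<|y_2|$. Then $\fol$ is transversely projective.
\end{prop}

\noindent {\it Proof}. Suppose not. By Proposition~\ref{twoflows}, every holonomy germ between non-zero points of ${\rm supp}\,\mu$ multiplies $X$ by a constant. It is thus affine in $\log y$. So the structure $\sigma$ with chart $\log y$ satisfies (C1). It is meromorphic on the flow box, since $\{\log y,y\}=1/(2y^2)$.

The measure $\mu$ is rotation-invariant, which gives (C2) for $\Theta=\{|x|=1/2,\,|y|=|y_2|\}$. Take $|y_1/y_2|<\kappa<1$. The saturation of $\{0<|y|<\kappa|y_2|\}$ is open and contains $y_2$. Its complement is closed and saturated, hence rotation-invariant on the transversal, and so it misses the circle $|y|=|y_2|$. This is (C3), and Theorem~\ref{criterion} gives a contradiction.\qed

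\section{Foci, polycycles and irrational saddles}

\begin{prop}
\label{focus}
If $\supT$ contains a focus, then $\fol$ is transversely projective.
\end{prop}

\noindent {\it Proof}. Let $v=x\partial_x+\lambda y\partial_y$ on $B=\D^2$. On each disc $\{x_0\}\times\D$ with $x_0\neq0$, the irrational rotation $y\mapsto e^{2\pi i\lambda}y$ is a holonomy map. So $iy\,\partial_y$ is adherent, and $T$ is invariant under the rotations of $y$. It is also invariant under the real flow of $iv$, hence under the rotations of $x$. Since $T$ gives no mass to the axes, $B^*\cap\supT$ is not empty, and any torus in it satisfies (C2). Condition (C3) holds because the real flow of $-v$ carries $B$ to the origin.

Let $\sigma$ be the structure on $B^*$ with chart $w=\log y-\lambda\log x$. Near a regular point of either axis, $w$ is a constant multiple of the logarithm of a transverse coordinate. So $\sigma$ is meromorphic on $B\setminus\{0\}$, and on $B$ by Levi's theorem. If $\fol$ were not transversely projective, Proposition~\ref{twoflows} would show that the holonomy between points of $B^*\cap\supT$ is affine in $w$. This is (C1), and Theorem~\ref{criterion} gives a contradiction.\qed

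For polycycles we use logarithmic coordinates $w=\log z$ on punctured transverse discs. Set
$$
S(a,c)=\{w:\ \re w<-a,\ |\im w|<c\,|\re w|\}.
$$
A holomorphic map $F$ is {\it almost affine of slope $\alpha>0$}\, if, for every $c$, it is defined on some $S(a,c)$ and satisfies there $F(w)=\alpha w+w_0+O(e^{\epsilon\,\re w})$, with $w_0\in\C$ and $\epsilon>0$. Compositions of such maps are almost affine. By Cauchy's estimates and Rouch\'e's theorem, they are injective on $S(a,c)$ for large $a$ and have almost affine inverses. A germ of diffeomorphism fixing $z=0$ is almost affine of slope~$1$. The next estimate is classical.

\begin{lema}
\label{dulac}
Consider a saddle with incoming eigenvalue $1$ and outgoing eigenvalue $-\lambda$. In logarithmic coordinates, there is an almost affine holonomy map of slope $1/\lambda$ from a transversal to the incoming separatrix to a transversal to the outgoing one.
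\end{lema}

\noindent {\it Proof}. Write $v=x\partial_x-\lambda y(1+b)\partial_y$. Multiply $y$ by a suitable unit depending on $x$, and then linearize $v$ on $\{x=0\}$ by a change of $y$ alone. This makes $b$ vanish on both axes. After rescaling, $|b|\leq C|xy|$ for $|x|,|y|\leq e^2$. Put $\xi=\log x$ and $W=\log y+\lambda\xi$. Along the leaves, $dW=-\lambda b\,d\xi$.

Start at $\xi=0$, $W=w$. Let $\xi$ vary in the convex $\delta$-neighborhood of the segment $[0,w/\lambda]$, where $\delta=\frac12\min(1,1/\lambda)$. As long as $|W-w|\leq1$, we have $|x|,|y|<e^2$ and $|xy|\leq Ce^{2\delta\,\re w}$. Therefore $|W-w|\leq C|w|e^{2\delta\,\re w}\leq e^{\delta\,\re w}$ when $w\in S(a,c)$ and $a$ is large. So the solution exists on the whole neighborhood and satisfies this bound. By Rouch\'e's theorem, $\log y=W-\lambda\xi$ has a unique zero in $|\xi-w/\lambda|<\delta$, and this zero is $w/\lambda+O(e^{\delta\,\re w})$. It defines the required map from $\{x=1\}$ to $\{y=1\}$.\qed

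The renormalization in the next proof is that of \cite[Proposition~7.2]{R}, written in logarithmic coordinates.

\begin{prop}
\label{polycycle}
If $\supT$ contains a polycycle of exponent $\Lambda\neq1$, then $\fol$ is transversely projective.
\end{prop}

\noindent {\it Proof}. We may assume $\Lambda>1$. Take a transverse disc with coordinate $z=e^w$ centered on one of the leaves $L_j$. Compose the maps of Lemma~\ref{dulac} with holonomies along paths in the leaves of the polycycle. The result is an almost affine holonomy map $F$ of slope $\Lambda$. After a translation of $w$, we have $F(w)=\Lambda w+O(e^{\epsilon\,\re w})$.

Let $w\in S(a,c)$ with $a$ large. If $|\Lambda^{-n}F^n(w)-w|\leq1$, then $F^n(w)\in S(a-1,2c)$ and
$$
|\Lambda^{-n-1}F^{n+1}(w)-\Lambda^{-n}F^n(w)|\leq C\Lambda^{-n}e^{\epsilon\,\re w}.
$$
By induction this holds for all $n$. So $\Phi=\lim\Lambda^{-n}F^n$ exists, $\Phi(w)=w+O(e^{\epsilon\,\re w})$, and $\Phi\circ F=\Lambda\Phi$. Use $\zeta=\Phi(w)$ as a coordinate ranging over a sector $S=S(a,1)$. Then $\zeta\mapsto\Lambda\zeta$ is a holonomy map of $S$ into itself.

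The translation $w\mapsto w+2\pi i$ is a holonomy map too, associated with constant paths. Let $W\Subset S$ be a disc, let $t$ be small and real, and put $k_n=\lfloor t\Lambda^n/2\pi\rfloor$. For large $n$ the holonomy maps
$$
\zeta\longmapsto\Lambda^{-n}\,\Phi\big(\Phi^{-1}(\Lambda^n\zeta)+2\pi ik_n\big)
$$
are defined on $W$, and they converge uniformly to $\zeta\mapsto\zeta+it$. Thus $X=i\partial_\zeta$ is adherent on $S$.

Suppose that $\fol$ is not transversely projective. Since $z=0$ is not isolated in ${\rm supp}\,\mu$, this support contains points $w$ with $|\im w|\leq\pi$ and $\re w$ arbitrarily negative. At such a point apply Proposition~\ref{twoflows} to $X$ and its pull-back by $w\mapsto w+2\pi i$. It shows that $\Phi'(w+2\pi i)/\Phi'(w)$ is constant. In view of the asymptotics of $\Phi$, this forces $\Phi(w+2\pi i)=\Phi(w)+2\pi i$. So $y=e^{\Phi(\log z)}$ is a holomorphic coordinate at $z=0$, and $X=iy\,\partial_y$ is adherent at every small $y\neq0$. The leaf through a small non-zero point $y_2\in{\rm supp}\,\mu$ also passes through a point of modulus $|y_2|^\Lambda$. After rescaling $y$, Proposition~\ref{rotation} gives a contradiction.\qed

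At a saddle no local holonomy changes the radius of the invariant circles, so a global argument is needed.

\begin{prop}
\label{saddle}
If $\supT$ contains a linearizable saddle $p$ with irrational eigenvalue ratio, then $\fol$ is transversely projective.
\end{prop}

\noindent {\it Proof}. Suppose not. By Proposition~\ref{focus}, no diffuse current has a focus in its support, so Proposition~\ref{zero} applies to all of them. By the Hodge index theorem their classes are proportional.

Let $v=x\partial_x-\lambda y\partial_y$ near the closure of $B=\D^2$, with $\lambda>0$ irrational. Put $s=\log|y|+\lambda\log|x|$. Each leaf of $B^*$ is dense in a level set of $s$ and reaches the transversal $\{1\}\times\D$, on which $iy\,\partial_y$ is adherent. Hence
$$
T=dd^c\int\max(s,t)\,d\nu(t)\quad\mbox{on }B
$$
for a measure $\nu$ on $(-\infty,0)$. Since $p\in\supT$, the support of $\nu$ is unbounded. By Proposition~\ref{rotation}, a leaf of $\fol$ in $\supT$ meets $B^*$ in at most one level of $s$.

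For a compact interval $I\subset(-\infty,0)$ with $\nu(I)>0$, let $\calu_I$ be the saturation of $\supT\cap\{s\in I\}$. Let $T_I$ be the restriction of $T$ to $\calu_I$, normalized to have mass one. On $B$ it is given by the formula above, with a measure $\nu_I$ carried by $I$. Let $m_I$ be the mass of $\nu_I$.

\vspace{0.1cm}

\noindent {\it Claim}. If $I<J<K<L$ are four disjoint intervals of this kind, then $m_I=m_J$.

\noindent {\it Proof of the Claim}. The four currents are cohomologous. Write $T_I-T_J=dd^cu$ and $T_K-T_L=dd^cu'$. The functions $u,u'$ are continuous on the open saturation ${\mathcal W}$ of $B^*$, since the transverse measures have continuous potentials there.

By Lemma~\ref{potential}, $u$ is harmonic on the leaves of ${\mathcal W}$, and $\beta=\arctan(u)\,d^cu$ is a moderate form with $d\beta=(1+u^2)^{-1}du\wedge d^cu\geq0$. Lemma~\ref{moderate}, applied to $T_I$, shows that the holomorphic function $vu$ vanishes $\Vert T_I\Vert$-almost everywhere. As $T_I$ is diffuse, $vu$ vanishes identically. So $u$ is constant on the leaves of ${\mathcal W}$, and likewise $u'$. A pluriharmonic function on $B$ that depends only on $s$ is affine in $s$, hence constant. Therefore
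$$
u=\int\max(s,t)\,d(\nu_I-\nu_J)(t)+{\rm const}\quad\mbox{on }B,
$$
and similarly for $u'$. Extend $s$ to $\calu_I,\ldots,\calu_L$ as a function constant on leaves. We obtain
\begin{equation}
u'={\rm const}\ \mbox{ on }\calu_I\cup\calu_J,\qquad u=(m_I-m_J)\,s+{\rm const}\ \mbox{ on }\calu_K\cup\calu_L. \label{values}
\end{equation}

Next we show that $u$ is bounded. Normalize the Laplacian of $\omega$ so that $\Delta u=\Vert T_I\Vert-\Vert T_J\Vert$, and let $P_t$ be its heat semigroup. As $t\to0$, $P_tu\to u$ in $L^1(M)$ and locally uniformly on ${\mathcal W}$. Choose $k>\sup_{\calu_J}u$. Let $\gamma\geq 0$ be smooth and convex, with bounded derivative, and vanishing exactly on $(-\infty,k]$. Then
$$
\Delta\gamma(P_tu)\geq-\gamma'(P_tu)\,P_t\Vert T_J\Vert .
$$
The mass of the right-hand side is $\int P_t(\gamma'(P_tu))\,d\Vert T_J\Vert$, which tends to zero by dominated convergence. So $\gamma(u)$ is subharmonic on $M$, hence constant. It vanishes near $\calu_J$, so $u\leq k$. The same argument bounds $-u$ and $\pm u'$.

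By the symmetry of $P_t\Delta$,
$$
\int P_tu\;d(\Vert T_K\Vert-\Vert T_L\Vert)=\int P_tu'\;d(\Vert T_I\Vert-\Vert T_J\Vert).
$$
Let $t\to0$, using dominated convergence and (\ref{values}). We get
$$
(m_I-m_J)\Big(\int s\,d\Vert T_K\Vert-\int s\,d\Vert T_L\Vert\Big)=0 .
$$
The two integrals belong to $K$ and $L$ respectively, so they differ. The claim follows.

\vspace{0.1cm}

Fix $J,K,L$ and let $I$ tend to $-\infty$. A subsequence of the $T_I$ converges to an invariant closed positive current $R$, with class proportional to $[T]$. By the claim, $R=m_J\,dd^cs$ on $B$. This is a positive multiple of $[y=0]+\lambda[x=0]$.

Let $R=[D]+R'$ be Siu's decomposition, where $R'$ is diffuse or zero. Since $\fol$ has no rational first integral, it has finitely many invariant curves \cite{Jo}, so $D$ is an effective real divisor. By Proposition~\ref{zero}, $[R]\cdot C=[R']\cdot C=0$ for every component $C$ of $D$. Hence $D\cdot C=0$. By Zariski's lemma, the intersection matrix of the connected component of $D$ through $p$ has a one-dimensional kernel, spanned by the coefficients of $D$. This matrix is integral, so these coefficients have rational ratios. Thus $\lambda\in\Q$, a contradiction.\qed

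\section{Proofs of the theorems}

We first determine which transversely projective foliations can carry a diffuse current.

\begin{prop}
\label{types}
Let $\fol$ be transversely projective and let $T$ be a diffuse current. Then either $\fol$ is of Euclidean, spherical or modular type, or it has a projective structure off a curve $D$ whose monodromy lies in ${\rm PSU}(2)$ and has finite order around each component of $D$.
\end{prop}

\noindent {\it Proof}. We go through the cases of Theorem~\ref{lpt}. In the first there is nothing to prove.

In the second, resolve the rational map and push forward the strict transform of $T$. This gives a diffuse current for the Riccati foliation. Hence its monodromy preserves a probability measure without atoms on $\C P(1)$. A divergent sequence of M\"obius maps has a subsequence converging to a constant away from one point, so it cannot preserve such a measure. The monodromy group is therefore relatively compact, and the type is spherical.

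In the third case, enlarge $D$ so that it contains the singular points and the polar curve. If the Hermitian form is definite, the monodromy is unitary. A quasi-unipotent unitary element has finite order, so we get the last alternative.

If the form is indefinite, we may take the monodromy in ${\rm PSL}(2,\R)$. On the universal cover of $M\setminus D$ we then have two equivariant maps. One is the developing map $\zeta$, with values in $\C P(1)$ and constant on the leaves. The other is a component $\tau$ of the lift of $f$, with values in $\Hh$. It is holomorphic up to the choice of orientation of $\Hh$, and it is not constant because the monodromy is Zariski dense. It remains to show that $\tau$ is constant on the leaves.

For $a\in\C$ consider the function on $\Hh$
$$
\varphi_a(\tau)=\log\frac{|a-\tau|^2+|a-\overline\tau|^2}{\im\tau},
$$
and set $\varphi_\infty=-\log\im\tau$. Up to an additive constant, $\varphi_a$ is $\log\cosh$ of the hyperbolic distance to $a$ or to $\overline a$, or a Busemann function if $a\in\R\cup\{\infty\}$. Hence the family $d\varphi_a$ is ${\rm PSL}(2,\R)$-equivariant and smooth in $a\in \C P(1)$. In the hyperbolic metric it satisfies $|d\varphi_a|\leq1$ and $\Delta\varphi_a\geq1$. So $\beta=\tau^*d^c\varphi_\zeta$ descends to a $1$-form on the leaves of $M\setminus D$, and along the leaves
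$$
|\beta|\leq C|d\tau|,\qquad d\beta\geq C^{-1}|d\tau|^2\,\omega .
$$
Formula (\ref{stokes}) with $\chi^2$ and the Cauchy--Schwarz inequality give
\begin{equation}
\int\chi^2|d\tau|^2\,d\Vert T\Vert\leq C\int d\chi\wedge d^c\chi\wedge T\qquad\mbox{for }\chi\in C^\infty_c(M\setminus D). \label{energy}
\end{equation}

Let $\phi\leq0$ be the logarithm of the norm of an equation of $D$, so that $dd^c\phi\geq-C\omega$. Let $\gamma$ be smooth, convex and constant near $-\infty$, with $\gamma''\geq1$ on $[-2,-1]$. Expanding $\int dd^c\gamma(\phi/j)\wedge T=0$ yields
$$
\int_{\{-2j\leq\phi\leq-j\}}d\phi\wedge d^c\phi\wedge T\leq Cj .
$$
Take $\chi=\chi_0(\phi/j)$, where $\chi_0=0$ on $(-\infty,-2]$ and $\chi_0=1$ on $[-1,0]$. The right-hand side of (\ref{energy}) is then $O(1/j)$. So the leafwise derivative of $\tau$ vanishes $\Vert T\Vert$-almost everywhere. As $T$ is diffuse, it vanishes identically, and the type is modular.\qed

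In every case of Proposition~\ref{types} there is an invariant transverse metric of constant curvature off a curve, and its curvature is non-negative except in the modular case. Only the Euclidean type calls for a comment. If $\fol$ has a rational first integral $F$, take $|dF|^2$. Otherwise the closed form $\eta$ on the Galois cover is unique up to a constant factor. The Galois group then multiplies it by roots of unity, and $|\eta|^2$ descends.

\vspace{0.2cm}

\noindent {\it Proof of Theorem~A}. By Propositions~\ref{focus}, \ref{polycycle} and~\ref{saddle}, $\fol$ is transversely projective. So Proposition~\ref{types} applies.

{\it Case (a)}. Let $v=x\partial_x+\lambda y\partial_y$ on $B=\D^2$, and let $w=\log y-\lambda\log x$. Consider any projective structure defined off an algebraic curve $D$. The Schwarzian derivative of its charts with respect to $w$ is a single-valued holomorphic first integral on $B^*\setminus D$. Each leaf of $B^*$ is dense in a real hypersurface and meets $D$ in a discrete set, so this first integral is constant. Thus, up to a M\"obius map, the developing map on $B^*\setminus D$ is $e^{\alpha w}$ with $\alpha\neq0$, or it is $w$, in which case we put $\alpha=0$.

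Apply this to the rational structure. In the transverse coordinates $z=e^w$ along $\{y=0\}$ and $z=e^{-w/\lambda}$ along $\{x=0\}$, it is given respectively by
$$
Q=\frac{1-\alpha^2}{2z^2}\qquad\mbox{and}\qquad Q=\frac{1-\alpha^2\lambda^2}{2z^2}.
$$
Since $\lambda^2\neq1$, at least one separatrix lies in the polar curve.

Small loops around the two axes add $2\pi i$ and $-2\pi i\lambda$ to $w$. Their monodromies can both have finite order only if $\alpha\neq0$ and $\alpha,\alpha\lambda\in\Q$, which is impossible. This excludes the last alternative of Proposition~\ref{types}. Finally, if $\lambda>0$, the multivalued function $w$ takes every complex value on $B^*\setminus D$. Then no developing map has its image in $\Hh$, which excludes the modular type.

{\it Case (b)}. We use the notation of the proof of Proposition~\ref{polycycle}. The construction of $F$, $\zeta$ and the adherent field $i\partial_\zeta$ given there holds whether or not $\fol$ is transversely projective. Suppose that $L_j$ is not in the polar curve. We can then choose the coordinate $z$ to be a chart of the structure. Since $F$ preserves the structure, $e^{F(w)}$ is a M\"obius function of $z=e^w$. But it is asymptotic to a multiple of $z^\Lambda$ as $w\to-\infty$, with $\Lambda>1$, which is absurd. So the polycycle lies in the polar curve.

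Now consider the invariant metric of constant curvature provided by Proposition~\ref{types}. It extends by holonomy to all leaves not contained in the exceptional curve. So it is defined on the sector $S$, if $a$ is large. Being invariant under the adherent flow and under $\zeta\mapsto\Lambda\zeta$, it has the form
$$
e^{h(\re\zeta)}\,|d\zeta|^2,\qquad h(\Lambda t)=h(t)-2\log\Lambda .
$$
Thus $h(t)=-2\log|t|+O(1)$ as $t\to-\infty$. If the curvature were non-negative, $h$ would be concave. But a concave function tending to $-\infty$ does so at least linearly. Hence the curvature is negative and the type is modular.\qed

\noindent {\it Proof of Theorem~B}. Let $\varpi:\widetilde M\to M$ be the reduction of singularities, $\widetilde\fol$ the resulting foliation and $\widetilde T$ the strict transform of $T$. By Theorem~A it suffices to find a focus in the support of $\widetilde T$. Suppose there is none.

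Each exceptional curve is either invariant or disjoint from the support of $\widetilde T$. By Proposition~\ref{zero}, $[\widetilde T]$ is orthogonal to all of them, so $[\widetilde T]=\varpi^*[T]$. The bundles $N_{\widetilde\fol}$ and $\varpi^*N_\fol$ differ by an exceptional divisor. The same proposition therefore gives $[T]^2=0$ and $[T]\cdot c_1(N_\fol)=0$. Since $[T]\neq0$, the Hodge index theorem gives $c_1(N_\fol)^2\leq0$. This contradicts the hypothesis.\qed

\noindent {\it Proof of Corollary~C}. A curve charged by $T$ is invariant, so we may assume that $T$ is diffuse. In the first case $[T]^2>0$ and Theorem~B applies. In the second, blow up the $k$ radial points. The new foliation has no dicritical singularity. Its normal bundle is the pull-back of ${\mathcal O}(d+2)$ twisted by $-2$ times each exceptional curve, so its square is $(d+2)^2-4k>0$. Theorem~B applies again.

In both cases $\fol$ is transversely projective. If it had no invariant algebraic curve, the structure would have no poles on $M^\circ$, which is simply connected. A chart would then extend to a non-constant meromorphic first integral on $M^\circ$, which is rational by Levi's theorem. Its level curves are invariant, a contradiction.

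For the last assertion, $\fol$ is of Euclidean or spherical type. In the Euclidean case, a primitive of the closed algebraic $1$-form is a Liouvillean first integral. In the spherical case, resolve the rational map to the ruled surface. Since $\C P(2)$ has no non-constant morphism to a curve, some exceptional curve dominates the base of the ruling. This curve is invariant, because $\fol$ has no dicritical singularity. Its image is an algebraic solution of the Riccati equation, which is therefore integrable by two quadratures.\qed

\vspace{0.1cm}

\centerline{\sc {\large Examples and the remaining case}}

\vspace{0.1cm}

\noindent {\sc Example 1}. Let $\lambda>0$ be irrational. The foliation $x\,dy-\lambda y\,dx=0$ of $\C P(2)$ is of Euclidean type and carries the diffuse current $dd^c\max(\log|y|,\lambda\log|x|)$. The support of this current contains no algebraic curve. So the curve found in Corollary~C, unlike the one in \cite{R}, need not lie in $\supT$.

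\vspace{0.1cm}

\noindent {\sc Example 2}. Take a Riccati foliation with monodromy dense in ${\rm PSU}(2)$, given near each invariant fiber by $x\partial_x+\lambda y\partial_y$ for some irrational $\lambda>0$, and with at least one such fiber. The spherical area defines a diffuse current of full support. At a focus, one separatrix lies in a fiber and the other in a dense leaf. So in case (a) only one separatrix can be asserted to be algebraic.

\vspace{0.1cm}

\noindent {\sc Example 3}. On a Hilbert modular surface with its cusps resolved, the hyperbolic area of the first factor defines a diffuse current for $d\tau_1=0$. Each cusp gives a polycycle. Its return map multiplies $\tau_1$ by a totally positive unit different from~$1$, and this unit is the exponent. So case (b) occurs.

\vspace{0.1cm}

Let us finally say what a counterexample to $(\ast)$ would have to look like, once its singularities are reduced. By Theorem~A and Proposition~\ref{zero}, the class $[T]$ would be orthogonal to itself, to $c_1(N_\fol)$ and to every invariant curve. Every polycycle in $\supT$ would have exponent~$1$. By Theorem~A and \cite[Proposition~4.1]{R}, every singular point in $\supT$ would be a saddle which either has a holomorphic first integral or is irrational and non-linearizable.

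A basic case that we cannot decide is that of a compact leaf whose holonomy is conjugate to an infinite group of rotations. Nearby leaves carry diffuse currents, but no holonomy map changes the radius, so (C3) fails. Whether such a foliation must be of Euclidean type is part of a question raised in \cite[Section~1.3]{CLPT}.

\end{document}
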